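\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\MG}{\mathsf{MG}}
\newcommand{\LG}{\mathsf{LG}}
\newcommand{\LGc}{\mathsf{LGc}}
\newcommand{\Wa}{\mathsf{W}^*}
\newcommand{\Ca}{\mathsf{C}^*}
\newcommand{\Po}{\mathsf{Poisson}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cci}{C_c^\infty}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\GN}{\mathfrak N}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\otg}{\circledast}
\newcommand{\otc}{\circledcirc}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

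\begin{document}
\title{Short proofs of functoriality for the operator algebras and
Poisson manifolds of groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}
We give short proofs that the maps $G\mapsto W^*(G)$, $G\mapsto C^*(G)$ and
$G\mapsto A^*(G)$, as extended to arrows by Landsman, preserve units and
composition. His theorem on $C^*(G)$ is obtained in full, without approximate
identities or the disintegration theorem. His other two theorems are false
as literally stated, because some of the proposed images are not arrows of
the target category. We prove them for all arrows whose images are, and show
that these include all Morita equivalences. In the Poisson case the
composition law is proved without any restriction.

\section{Introduction}
A measured groupoid $G$ has a von Neumann algebra $W^*(G)$ \cite{Hah,Con0}.
A Lie groupoid has a $C^*$-algebra $C^*(G)$ \cite{Ren}, and the dual $A^*(G)$
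of its Lie algebroid is a Poisson manifold \cite{CDW}. Landsman
\cite[Thms.\ 2.1, 3.1, 4.1]{L} asserts that all three constructions are
functors, the arrows in the target categories being bimodules of the
appropriate kind. We take up the three cases in turn.

For von Neumann algebras, the proof in \cite{L} computes a relative tensor
product by means of a weight, its bounded vectors, and integral kernels. We
observe instead that the Hilbert space attached to a functor $\Phi$ is the
pull-back of a regular representation, and that intertwiners can be pulled
back as well. The composition law then comes down to
$\Phi^*\Psi^*=(\Psi\circ\Phi)^*$. The description of intertwiners that makes
this possible is that of Connes's random operators \cite{Con0}. The principle
that a normal functor between module categories is a tensor product is due
to Rieffel \cite{Rie}.

For $C^*$-algebras, the main difficulty is to show that a bibundle defines a
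Hilbert bimodule at all. In \cite{L} this is taken from Muhly, Renault and
Williams \cite{MRW}, whose argument needs a specially constructed approximate
identity and Renault's disintegration theorem. Holkar's more general
treatment \cite{Hol1,Hol2} uses Renault's representation theory and
transverse measures; for reduced algebras see \cite{SO,Tu}. We need none of
these tools. Positivity follows from a formula that writes $\la\ph,\ph\ra$ as
an integral of squares, boundedness from the Cauchy--Schwarz inequality, and
nondegeneracy from the same density statement that makes the composition map
surjective. The closest precedent for the first step is the argument by
partitions of unity for \'etale groupoids in \cite{AKM}. The second adapts the
classical repeated squaring argument for positive functionals on Banach
$*$-algebras. Convolution of functions on bibundles goes back to
Mr\v{c}un \cite{Mrc}, and is also central to \cite{L,BM,AB}.

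For Poisson manifolds, the proof in \cite{L} compares two equivalence
relations on pairs of covectors. We write down the quotient map directly: it
is given by the formula of Coste, Dazord and Weinstein \cite{CDW} for
multiplication in a cotangent groupoid. One coordinate chart then does the
work, as in cotangent bundle reduction at zero momentum \cite{AM}.

Only the second of Landsman's statements is correct as it stands.
Propositions \ref{noW} and \ref{noA} show that, between the categories of
\cite{L}, no functor has object map $G\mapsto W^*(G)$ or $G\mapsto A^*(G)$.
The left action in the first case need not be normal, and the dual pair in
the second need not be regular. In each case we prove functoriality on the
largest subcategory on which Landsman's formula defines arrows of the target.

Sections 2, 3 and 4 are devoted to $W^*(G)$, $C^*(G)$ and $A^*(G)$,
respectively, and lead up to Theorems \ref{TW}, \ref{TC} and \ref{TA}. The
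categories are those of \cite{L}. We recall their definitions, and refer to
\cite{LQ} for the fact that they are categories in which isomorphism means
Morita equivalence.

\medskip
\textbf{Notation}
A groupoid $G$ has arrows $G_1$, units $G_0$, source $s$ and target $t$, and
$G^u=t\inv(u)$. The left Haar systems of $G$ and $H$ are called $\nu$ and
$\lambda$. For a function $f$ on $G_1$ we put $f^*(x)=\overline{f(x\inv)}$ and
\[
\|f\|_I=\max\Big\{\sup_u\int d\nu^u\,|f|,\ \sup_u\int d\nu^u\,|f^*|\Big\}.
\]
Inner products are linear in the second variable. Manifolds are Hausdorff.

\section{Functoriality of $G\mapsto W^*(G)$}
\subsection{The category $\MG$ of measured groupoids}
A measured groupoid is an analytic Borel groupoid $G$ with a Borel left Haar
system $\{\nu^u\}$ and a $\sigma$-finite measure $\tilde\nu$ on $G_0$, such
that $\nu=\int d\tilde\nu(u)\,\nu^u$ is equivalent to its image $\nu\inv$
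under inversion. We put $\Delta=d\nu/d\nu\inv$. As usual in the construction
of $W^*(G)$ \cite{Hah,Con0}, the Haar system is nonzero and $\sigma$-finite,
in the sense that there is a Borel function $p>0$ with $\int d\nu^u\,p=1$
for all $u$.

\begin{definition}
A Borel functor $\Phi:G\to H$ is measured if the preimage of every invariant
Borel null set in $H_0$ is null in $G_0$. The arrows of $\MG$ are the measured
functors, taken up to Borel natural isomorphism.
\end{definition}

\subsection{The category $\Wa$ of von Neumann algebras}
\begin{definition}
An arrow from $\mathfrak M$ to $\GN$ in $\Wa$ is the isomorphism class of a
correspondence, that is, of a Hilbert space with commuting normal unital
actions of $\mathfrak M$ and $\GN^{\rm op}$. The units are the standard forms
$L^2(\GN)$, and composition is the relative tensor product $\boxtimes$.
\end{definition}

We identify $\GN^{\rm op}$ with the commutant of $\GN$ on $L^2(\GN)$, and use
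the following standard model of the tensor product \cite{Sau,Was}. The space
$\CH\boxtimes_\GN\CK$ is the separated completion of
$\CH\otimes\Hom_\GN(L^2(\GN),\CK)$ for the form
\begin{equation}\label{fusion}
(\ph\otimes T,\ph'\otimes T')=(\ph,(T^*T')\cdot\ph'),
\qquad T^*T'\in\GN^{\rm op}.
\end{equation}
The left algebra acts on $\ph$, and the right algebra acts by composition
with $T$.

\subsection{The functor $W^*$}
A representation $E$ of $G$ is a Borel field of separable Hilbert spaces
$E_u$ over $G_0$, with a Borel action by unitaries $x:E_{s(x)}\to E_{t(x)}$.
Its integrated form acts on $L^2(E)=\int^\oplus d\tilde\nu(u)\,E_u$ by
\begin{equation}\label{int}
(\xi,\pi_E(f)\eta)=\int d\nu(x)\,\Delta(x)^{-1/2}f(x)\,
\big(\xi(t(x)),x\eta(s(x))\big).
\end{equation}
Here $f$ lies in Hahn's convolution algebra $II(G)$. This algebra is stable
under multiplication by bounded Borel functions. It contains all $f$ with
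$\|f\|_I<\infty$, among them the strictly positive function
$\min\{p(x),p(x\inv)\}$. Consequently, the integrals (\ref{int}) determine
the function $(\xi(t(x)),x\eta(s(x)))$ almost everywhere.

The regular representation $R_G$ is left translation on the spaces
$L^2(G^u,\nu^u)$, and $W^*(G)=\pi_{R_G}(II(G))''$. This algebra is in standard
form on $L^2(R_G)=L^2(G_1,\nu)$, where the right action of $II(G)$ is right
convolution \cite{Hah}.

Let $\Hom_G(E,F)$ consist of the bounded Borel fields $T_u:E_u\to F_u$ with
$T_{t(x)}x=xT_{s(x)}$ for \emph{every} $x\in G_1$. We identify fields that
agree almost everywhere, and regard them as operators $L^2(E)\to L^2(F)$.
For $\Phi:G\to H$, representations of $H$ and equivariant fields between
them are pulled back by
\[
(\Phi^*E)_u=E_{\Phi(u)},\qquad(\Phi^*T)_u=T_{\Phi(u)}.
\]
The first part of the next lemma is essentially in \cite{Con0}.

\begin{lemma}\label{pull}
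{\rm(a)} Every bounded intertwiner from $\pi_E$ to $\pi_F$ belongs to
$\Hom_G(E,F)$, and conversely.

{\rm(b)} For a measured functor $\Phi:G\to H$, the map
$\Phi^*:\Hom_H(E,F)\to\Hom_G(\Phi^*E,\Phi^*F)$ is well defined. It preserves
products, adjoints, and strongly convergent countable sums of positive
operators.
\end{lemma}

\begin{proof}
(a) The converse is clear from (\ref{int}). Fix sequences of $L^2$ sections
of $E$ and $F$ that are total in every fiber. If $\xi$ is orthogonal to all
$\pi_E(f)\eta$, then (\ref{int}), applied to these sections $\eta$, gives
$\xi\circ t=0$ a.e. So $\pi_E$ is nondegenerate. Since
$a\pi_E(f)=\pi_E((a\circ t)f)$ for $a\in L^\infty(G_0)$, and likewise for $F$,
an intertwiner $T$ commutes with $L^\infty(G_0)$. It is therefore given by a
bounded Borel field \cite[II.2]{Dix}. Applying (\ref{int}) to the chosen
sections once more, we find $T_{t(x)}=xT_{s(x)}x\inv$ for $\nu$-almost all $x$.

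Let $T'_u$ be the value of $x\mapsto xT_{s(x)}x\inv$ on $G^u$ if this function
is $\nu^u$-almost everywhere constant, and zero otherwise. The field $T'$ is
Borel, as one sees by taking the means and variances of countably many matrix
coefficients with respect to $p\nu^u$. It is equivariant by left invariance
of the Haar system, and it equals $T$ almost everywhere.

(b) The set where two equivariant fields differ is invariant and Borel. If it
is null, so is its preimage under $\Phi$. Thus $\Phi^*$ is well defined, and
it clearly preserves products and adjoints. If $\sum T_i=T$ with $T_i\geq0$,
then $\sum(T_i)_v=T_v$ for almost all $v$, by monotone convergence. The
exceptional set is again invariant and Borel, so $\sum\Phi^*T_i=\Phi^*T$.
\end{proof}

For a measured functor $\Phi:G\to H$, put $L^2(\Phi)=L^2(\Phi^*R_H)$. Its
elements are functions $\ph(u,h)$ with $\Phi(u)=t(h)$. The algebra $II(G)$
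acts by (\ref{int}). The algebra $W^*(H)^{\rm op}=\Hom_H(R_H,R_H)$ acts through
$\Phi^*$. By Lemma \ref{pull} the two actions commute, and the second is
normal, since $L^2(R_H)$ is separable. Explicitly,
\begin{align*}
(f\cdot\ph)(u,h)&=\int d\nu^u(x)\,\Delta(x)^{-1/2}f(x)\,\ph(s(x),\Phi(x)\inv h),\\
(\ph\cdot g)(u,h)&=\int d\lambda^{s(h)}(l)\,\ph(u,hl)\,g(l\inv),
\end{align*}
which are the formulae of \cite{L}. The components of a natural isomorphism
$\Phi\cong\Phi'$ act as a unitary $\Phi^*E\to\Phi'^*E$ that carries $\Phi^*T$
to $\Phi'^*T$. Hence $L^2(\Phi)$ depends only on $[\Phi]$, up to isomorphism.

\begin{definition}
The arrow $[\Phi]$ is normal if the action of $II(G)$ on $L^2(\Phi)$ extends
to a normal representation of $W^*(G)$, that is, if $L^2(\Phi)$ is a
correspondence.
\end{definition}

Write $E\leq F$ if $\Hom_G(E,F)$ contains an isometry. The normal
representations of a von Neumann algebra on separable Hilbert spaces are the
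subrepresentations of a countable multiple of its defining representation
\cite[I.4]{Dix}. By Lemma \ref{pull}, therefore,
\begin{equation}\label{normal}
[\Phi]\text{ is normal}\iff\Phi^*R_H\leq R_G\otimes\ell^2.
\end{equation}

\begin{theorem}\label{TW}
The normal arrows form a subcategory of $\MG$ that contains all isomorphisms.
On this subcategory, $G\mapsto W^*(G)$ and $[\Phi]\mapsto[L^2(\Phi)]$ define a
functor to $\Wa$.
\end{theorem}

\begin{proof}
Units are preserved, because $L^2(\id_G)$ is the standard form. Let
$\Phi:G\to H$ and $\Psi:H\to K$ be normal. For $\ph\in L^2(\Phi)$ and
$T\in\Hom_H(R_H,\Psi^*R_K)$, define
\[
U(\ph\otimes T)=(\Phi^*T)\ph\ \in\ L^2(\Phi^*\Psi^*R_K)=L^2(\Psi\circ\Phi).
\]
Since $(\Phi^*T)^*\Phi^*T'=\Phi^*(T^*T')$, this map preserves the form
(\ref{fusion}). So it defines an isometry
\[
U:L^2(\Phi)\boxtimes_{W^*(H)}L^2(\Psi)\to L^2(\Psi\circ\Phi).
\]
By (\ref{normal}) for $\Psi$, there is a sequence $T_i$ with
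$\sum T_iT_i^*=1$. Then $\sum(\Phi^*T_i)(\Phi^*T_i)^*=1$, so $U$ is onto. It
intertwines the actions of $II(G)$ because $\Phi^*T$ is equivariant. It
intertwines those of $S\in W^*(K)^{\rm op}$ because
$\Phi^*((\Psi^*S)T)=((\Psi\circ\Phi)^*S)\,\Phi^*T$. Hence $\Psi\circ\Phi$ is
normal, and composition is preserved.

To see that isomorphisms are normal we use Fell's absorption trick. Any Borel
field of isometries $j_u:E_u\to F_u$, equivariant or not, gives an equivariant
isometry $R_G\otimes E\to R_G\otimes F$. It sends $\xi\in L^2(G^u;E_u)$ to the
function $x\mapsto xj_{s(x)}x\inv\xi(x)$. If the fibers of $E$ are nonzero,
the Gram--Schmidt process provides Borel isometries $\mathbb C\to E_u\to\ell^2$,
whence $R_G\leq R_G\otimes E\leq R_G\otimes\ell^2$. The same holds for $H$.
If now $\Psi:H\to G$ satisfies $\Psi\circ\Phi\cong\id_G$, then
\[
\Phi^*R_H\leq\Phi^*(R_H\otimes\Psi^*R_G)\cong\Phi^*R_H\otimes R_G
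\leq R_G\otimes\ell^2.\qedhere
\]
\end{proof}

In particular, Morita equivalent measured groupoids have Morita equivalent
von Neumann algebras. Some restriction on the arrows is unavoidable, even if
one replaces $L^2(\Phi)$ by another construction.

\begin{proposition}\label{noW}
No functor $\MG\to\Wa$ has object map $G\mapsto W^*(G)$.
\end{proposition}

\begin{proof}
The identity of the trivial group factors through $\mathbb Z$. Such a functor
would therefore give correspondences with $\CH\boxtimes_\GN\CK\cong\mathbb C$,
where $\GN=W^*(\mathbb Z)=L^\infty(\mathbb T)$. Being commutative, $\GN$ acts
normally and unitally on this tensor product by
$a(\ph\otimes T)=\ph\otimes aT$. But $L^\infty(\mathbb T)$ has no normal
character.
\end{proof}

\section{Functoriality of $G\mapsto C^*(G)$}
\subsection{The category $\LG$ of Lie groupoids}
Let $G$ and $H$ be Lie groupoids. A $G$-$H$ bibundle is a manifold $M$ with
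commuting smooth actions, of $G$ on the left along $\tau:M\to G_0$ and of $H$
on the right along $\sigma:M\to H_0$. It is left principal if $\sigma$ is a
surjective submersion and $(x,m)\mapsto(xm,m)$ is a diffeomorphism
$G_1\times_{G_0}M\to M\times_{H_0}M$. It is regular if, in addition, $H$ acts
properly.

Let $M$ and $N$ be left principal $G$-$H$ and $H$-$K$ bibundles. Then $H$ acts
freely and properly on the closed submanifold $Z=M\times_{H_0}N$ of
$M\times N$, by $(m,n)h=(mh,h\inv n)$. The quotient $M\otg_HN$ is a left
principal $G$-$K$ bibundle, which is regular if $M$ and $N$ are. We write the
quotient map, a surjective submersion, as a product:
\begin{equation}\label{prod}
\pi:Z\to M\otg_HN,\qquad\pi(m,n)=mn.
\end{equation}
Under the canonical identifications this product is associative, and for
$G\otg_GM=M=M\otg_HH$ it reduces to the two actions on $M$.

\begin{definition}
The arrows of $\LG$ are the isomorphism classes of regular bibundles between
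Lie groupoids. Composition is $\otg$, and the unit at $G$ is the bibundle $G$.
\end{definition}

\subsection{The category $\Ca$ of $C^*$-algebras}
\begin{definition}
An arrow from $\mathfrak A$ to $\mathfrak B$ in $\Ca$ is the isomorphism class
of a Hilbert bimodule, that is, of a Hilbert $\mathfrak B$-module with a
nondegenerate $*$-representation of $\mathfrak A$ by adjointable operators.
The unit at $\mathfrak B$ is $\mathfrak B$ itself, and composition is the
interior tensor product $\hat\otimes$.
\end{definition}

Recall \cite{Lance} that $\CE\hat\otimes_{\mathfrak B}\mathcal F$ is the
separated completion of the algebraic tensor product for
\begin{equation}\label{interior}
\la\ph\otimes\psi,\ph'\otimes\psi'\ra=\la\psi,\la\ph,\ph'\ra\psi'\ra.
\end{equation}

\subsection{The functor $C^*$}
Fix a smooth left Haar system on each Lie groupoid. The algebra $C^*(G)$ is
the completion of the convolution algebra $\cci(G)$ in the largest $C^*$-norm
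dominated by $\|\cdot\|_I$ \cite{Ren}.

Throughout this subsection, $M$ and $N$ are regular $G$-$H$ and $H$-$K$
bibundles. For $r\in H_0$, choose $m_0\in M$ with $\sigma(m_0)=r$, and let
$\mu^r$ be the image of $\nu^{\tau(m_0)}$ under $x\mapsto x\inv m_0$. By left
invariance it does not depend on $m_0$. This is a smooth family of positive
densities on the fibers of $\sigma$, and $m\mapsto mh$ carries $\mu^{t(h)}$ to
$\mu^{s(h)}$.

Integration over the fibers of $\pi$ sends $F\in\cci(Z)$ to the function
$F^\flat\in\cci(M\otg_HN)$ given by
$F^\flat(mn)=\int d\lambda^{\sigma(m)}(h)\,F(mh,h\inv n)$. For
$\ph,\ph'\in\cci(M)$ and $\psi\in\cci(N)$, put
\begin{align}
(\ph*\psi)(mn)&=\int d\lambda^{\sigma(m)}(h)\,\ph(mh)\psi(h\inv n),\label{conv}\\
\la\ph,\ph'\ra(h)&=\int d\mu^{t(h)}(m)\,\overline{\ph(m)}\ph'(mh),\label{ip}\\
\|\ph\|_I&=\max\Big\{\sup_r\int d\mu^r\,|\ph|,\
\sup_m\int d\lambda^{\sigma(m)}(h)\,|\ph(mh)|\Big\}.\label{In}
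\end{align}
By properness, $\la\ph,\ph'\ra\in\cci(H)$, and the last integral in (\ref{In})
is continuous in $m$. That integral is $H$-invariant and vanishes off
$(\supp\ph)H$, so $\|\ph\|_I$ is finite. Formula (\ref{conv}) includes the
actions $f*\ph$ and $\ph*g$ of $f\in\cci(G)$ and $g\in\cci(H)$ on $\cci(M)$.
These actions and the inner product are the ones used in \cite{L}.

\begin{lemma}\label{alg}
Convolution is associative, and the products $\ph*\psi$ span an $I$-norm
dense subspace of $\cci(M\otg_HN)$. Moreover,
\begin{gather}
\la\ph,\ph'\ra^*=\la\ph',\ph\ra,\qquad
\la\ph,\ph'*g\ra=\la\ph,\ph'\ra*g,\label{a1}\\
\la f*\ph,\ph'\ra=\la\ph,f^**\ph'\ra,\label{a2}\\
\la\ph*\psi,\ph'*\psi'\ra=\la\psi,\la\ph,\ph'\ra*\psi'\ra,\label{a3}\\
\|\la\ph,\ph'\ra\|_I\leq\|\ph\|_I\|\ph'\|_I,\qquad
\|f*\ph\|_I\leq\|f\|_I\|\ph\|_I.\label{a4}
\end{gather}
\end{lemma}

\begin{proof}
At a point $mnq$, both bracketings of $\ph*\psi*\chi$ equal the integral of
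$\ph(mh)\psi(h\inv nk)\chi(k\inv q)$ over $h\in H^{\sigma(m)}$ and
$k\in K^{\sigma(n)}$. The identities (\ref{a1}) follow from the equivariance
of $\mu$ and Fubini's theorem.

For a continuous function $\chi$ on $M\otg_HN$ and $r\in K_0$, we have
\begin{equation}\label{fub}
\int d\mu^r\,(\ph*\psi)\chi
=\int d\mu^r(n)\int d\mu^{\tau(n)}(m)\,\ph(m)\psi(n)\chi(mn).
\end{equation}
Indeed, if $(m_0,n_0)\in Z$ and $\sigma(n_0)=r$, both sides equal
\[
\int d\nu^{\tau(m_0)}(x)\int d\lambda^{\sigma(m_0)}(h)\,
\ph(x\inv m_0h)\,\psi(h\inv n_0)\,\chi(x\inv m_0n_0).
\]
By (\ref{fub}), the left side of (\ref{a3}) at $k$ is
\[
\int d\mu^{t(k)}(n)\int d\mu^{\tau(n)}(m)\int d\lambda^{\tau(n)}(h)\,
\overline{\psi(n)}\,\overline{\ph(m)}\,\ph'(mh)\,\psi'(h\inv nk),
\]
and so is the right side. For the pair of bibundles $G,M$, formula (\ref{fub})
reads
\[
\int d\mu^r\,(f*\ph)\chi=\int d\mu^r(m)\,\ph(m)
\int d\nu^{\tau(m)}(x)\,f(x\inv)\chi(x\inv m).
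\]
This gives (\ref{a2}). With $\chi=1$ it also gives
$\int d\mu^r|f*\ph|\leq\|f\|_I\|\ph\|_I$. The remaining bounds in (\ref{a4})
follow by integrating first over $h$, using (\ref{a1}) for the adjoint of the
inner product.

To prove density, let $\chi\in\cci(M\otg_HN)$. As $\pi$ is open and onto, there
is $b\geq0$ in $\cci(Z)$ with $b^\flat>0$ on $\supp\chi$. Then
$F=b\cdot((\chi/b^\flat)\circ\pi)$ satisfies $F^\flat=\chi$. By the
Stone--Weierstrass theorem, $F$ is a uniform limit of finite sums $F_j$ of
functions $\ph(m)\psi(n)$, all supported in one compact subset of $Z$. If
$e\geq0$ in $\cci(Z)$ equals $1$ on that subset, then
$\|\chi-F_j^\flat\|_I\leq\|F-F_j\|_\infty\|e^\flat\|_I\to0$.
\end{proof}

\begin{lemma}\label{bimod}
With the operations (\ref{conv}) and (\ref{ip}), the space $\cci(M)$ completes
to a $C^*(G)$-$C^*(H)$ Hilbert bimodule $\CE(M)$.
\end{lemma}

\begin{proof}
\emph{Positivity.} Fix $\ph\in\cci(M)$. Cover its support by finitely many
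submersion charts $a_i:V_i\times\R^{d_i}\to M$, where $V_i\subset H_0$ is open
and $\sigma(a_i(r,z))=r$. In these charts write $d\mu^r=w_i(r,z)\,dz$. Choose
real smooth functions $b_i$, compactly supported in the respective charts,
with no common zero on $\supp\ph$. The function
\[
D(m)=\sum_i\int d\lambda^{\sigma(m)}(l)\,b_i(ml)^2
\]
is smooth by properness, $H$-invariant, and positive on $\supp\ph$. Multiply
each $b_i$ by $\kappa\circ D$, where $\kappa$ is smooth and
$\kappa(y)=y^{-1/2}$ on $D(\supp\ph)$. We may thus assume that $D=1$ on
$\supp\ph$. Now define
\[
g_{i,z}(h)=w_i(t(h),z)^{1/2}\,b_i(m)\,\ph(mh),\qquad m=a_i(t(h),z),
\]
with value zero if $t(h)\notin V_i$. This is smooth in $(z,h)$, and has compact
support by properness. Since
$(g^**g)(h)=\int d\lambda^{t(h)}(l)\,\overline{g(l\inv)}g(l\inv h)$, we obtain
\begin{align*}
&\sum_i\int dz\,(g_{i,z}^**g_{i,z})(h)\\
&\qquad=\sum_i\int d\lambda^{t(h)}(l)\int d\mu^{s(l)}(m)\,
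b_i(m)^2\,\overline{\ph(ml\inv)}\,\ph(ml\inv h)\\
&\qquad=\int d\mu^{t(h)}(m)\,D(m)\,\overline{\ph(m)}\,\ph(mh)
=\la\ph,\ph\ra(h),
\end{align*}
where the second step replaces $m$ by $ml$. The maps $z\mapsto g_{i,z}$ are
compactly supported and continuous in the $I$-norm, so the integrals over $z$
converge in that norm. Hence $\la\ph,\ph\ra\geq0$ in $C^*(H)$.

In view of (\ref{a1}), the Cauchy--Schwarz inequality now holds for
$\|\ph\|=\|\la\ph,\ph\ra\|^{1/2}$, and $\cci(M)$ completes to a Hilbert
$C^*(H)$-module $\CE(M)$ \cite[Ch.\ 1]{Lance}. By (\ref{a4}) we have
$\|\ph\|\leq\|\ph\|_I$.

\emph{Boundedness.} Let $\|\ph\|\leq1$ and $a=f^**f$. By (\ref{a2}) and
Cauchy--Schwarz, $\|f*\ph\|^2\leq\|a*\ph\|$ and
$\|a^n*\ph\|^2\leq\|a^{2n}*\ph\|$, the powers being taken under convolution.
For $n=1,2,4,\dots$ it follows that
\[
\|f*\ph\|^{2n}\leq\|a^n*\ph\|\leq\|a^n*\ph\|_I\leq\|f\|_I^{2n}\|\ph\|_I.
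\]
Taking $2n$-th roots and letting $n\to\infty$ gives $\|f*\ph\|\leq\|f\|_I$.
Thus $\cci(G)$ acts on $\CE(M)$ by adjointable operators, through a
$*$-homomorphism dominated by the $I$-norm. This extends to $C^*(G)$ by the
definition of that algebra.

\emph{Nondegeneracy.} Apply the density statement in Lemma \ref{alg} to
$G\otg_GM=M$.
\end{proof}

\begin{theorem}\label{TC}
The assignments $G\mapsto C^*(G)$ and $[M]\mapsto[\CE(M)]$ define a functor
$\LG\to\Ca$.
\end{theorem}

\begin{proof}
An isomorphism of bibundles preserves (\ref{conv}) and (\ref{ip}), so the map
on arrows is well defined. For $M=G$ one has $\la\ph,\ph'\ra=\ph^**\ph'$, so
$\CE(G)$ is the unit bimodule. By (\ref{interior}) and (\ref{a3}), the map
$\ph\otimes\psi\mapsto\ph*\psi$ preserves inner products. It therefore extends
to an isometry
\[
\CE(M)\hat\otimes_{C^*(H)}\CE(N)\to\CE(M\otg_HN).
\]
Its range is dense by Lemma \ref{alg}, so it is unitary. It is a bimodule map
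because convolution is associative.
\end{proof}

As a consequence, Morita equivalent Lie groupoids have Morita equivalent
$C^*$-algebras. This is the theorem of \cite{MRW} for Lie groupoids.

\section{Functoriality of $G\mapsto A^*(G)$}
\begin{definition}
The objects of $\LGc$ are the Lie groupoids with connected and simply
connected source fibers. Its arrows are the isomorphism classes of left
principal bibundles, composed by $\otg$.
\end{definition}

\subsection{The category $\Po$ of Poisson manifolds}
A Poisson manifold $P$ is integrable if it is the base of a symplectic
groupoid $\Gamma(P)$ with connected and simply connected source fibers. An
action of $\Gamma(P)$ on a symplectic manifold $S$ is symplectic if its graph
is Lagrangian. Equivalently, the action map pulls $\omega_S$ back to the
restriction of $\omega_{\Gamma(P)}\oplus\omega_S$. The base maps of a
$\Gamma(Q)$-$\Gamma(P)$ bibundle with symplectic actions form a complete dual
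pair $Q\leftarrow S\to P$, and every complete dual pair comes from a unique
such bibundle \cite{CDW,Xu,LQ}. The dual pair is called regular if this
bibundle is left principal.

For dual pairs $Q\leftarrow S_1\to P$ and $P\leftarrow S_2\to R$, the tensor
product $S_1\otc_PS_2$ is the quotient of the coisotropic submanifold
$S_1\times_PS_2\subset S_1\times S_2$ by its null foliation, with the induced
maps to $Q$ and $R$. This makes sense whenever the fiber product and the
quotient are smooth, as is the case for regular dual pairs.

\begin{definition}
The objects of $\Po$ are the integrable Poisson manifolds, and its arrows are
the isomorphism classes of regular dual pairs. Composition is $\otc$, and the
unit at $P$ is $P\leftarrow\Gamma(P)\to P$.
\end{definition}

\subsection{The functor $A^*$}
We take $A(G)$ to be the restriction of $\ker t_*$ to $G_0$. A $G$-$H$ bibundle
$M$ has momentum maps $J_L:T^*M\to A^*(G)$ and $J_R:T^*M\to A^*(H)$. For
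$\theta\in T_m^*M$ they are given by
\begin{equation}\label{J}
\la J_L\theta,\dot x\ra=-\Big\la\theta,\frac d{d\ep}\Big|_0x(\ep)\inv m\Big\ra,
\qquad
\la J_R\theta,\dot h\ra=\Big\la\theta,\frac d{d\ep}\Big|_0mh(\ep)\Big\ra,
\end{equation}
where $x(\ep)$ and $h(\ep)$ are curves in $t$-fibers starting at the units
$\tau(m)$ and $\sigma(m)$.

We recall the cotangent groupoid from \cite{CDW}. The manifold $T^*G$ is a
symplectic groupoid over $A^*(G)$, with target $J_L$ and source $J_R$. Its
units are the covectors conormal to $G_0$. The product $\alpha\beta$ takes the
value $\la\alpha,\dot x\ra+\la\beta,\dot y\ra$ on the velocity of
$x(\ep)y(\ep)$. Its source fibers are affine bundles over those of $G$, so
that $T^*G=\Gamma(A^*(G))$ for $G$ in $\LGc$. We give all cotangent bundles
the same sign of the canonical symplectic form, namely the one for which the
target map of $T^*G$ is Poisson.

The following lemma extends this product to bibundles. Let $M$ and $N$
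represent arrows $G\to H$ and $H\to K$ of $\LGc$, let $\pi$ be as in
(\ref{prod}), and put
\[
C=\{(\theta,\eta)\in T^*M\times T^*N\mid J_R\theta=J_L\eta\}.
\]

\begin{lemma}\label{cot}
The set $C$ is a coisotropic submanifold of $T^*M\times T^*N$. The formula
\begin{equation}\label{cov}
\la\theta\eta,\pi_*(v,w)\ra=\la\theta,v\ra+\la\eta,w\ra,\qquad(v,w)\in TZ,
\end{equation}
defines a surjective submersion $q:C\to T^*(M\otg_HN)$,
$q(\theta,\eta)=\theta\eta$. It satisfies $q^*\omega=(\omega\oplus\omega)|_C$,
and its fibers are the null leaves of $C$. This product of covectors is
associative, and
\begin{equation}\label{JJ}
J_L(\theta\eta)=J_L\theta,\qquad J_R(\theta\eta)=J_R\eta.
\end{equation}
\end{lemma}

\begin{proof}
At $(m,n)\in Z$, the kernel of $\pi_*$ consists of the velocities of the curves
$(mh(\ep),h(\ep)\inv n)$. On such a vector, $(\theta,\eta)$ takes the value
$\la J_R\theta-J_L\eta,\dot h\ra$. So $C$ consists of the covectors of
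$M\times N$ that are based on $Z$ and annihilate $\ker\pi_*$. In particular,
(\ref{cov}) is well defined.

Choose local coordinates $(x,y,z)$ on $M\times N$ in which $Z=\{z=0\}$ and
$\pi(x,y,0)=x$. In the associated cotangent coordinates,
\[
C=\{z=0,\ p_y=0\},\qquad q(x,y,p_x,p_z)=(x,p_x).
\]
Hence $C$ is coisotropic, $q$ is a submersion with
$q^*\omega=(\omega\oplus\omega)|_C$, and $\ker q_*$ is the null distribution.
The fiber of $q$ over a covector $\zeta$ at $mn$ consists of all extensions of
$\pi^*\zeta$ from $TZ$ to $T(M\times N)$ at the points of $\pi\inv(mn)$. This is
an affine bundle over $\pi\inv(mn)\cong H^{\sigma(m)}$. It is nonempty and
connected, and is therefore a single leaf.

For (\ref{JJ}), apply (\ref{cov}) to the curves $(x(\ep)\inv m,n)$ and
$(m,nk(\ep))$. Finally, both bracketings of $\theta_1\theta_2\theta_3$ take the
value $\sum\la\theta_i,\dot m_i\ra$ on the velocity of
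$m_1(\ep)m_2(\ep)m_3(\ep)$, and every tangent vector is such a velocity.
\end{proof}

\begin{theorem}\label{TA}
{\rm(a)} For every arrow $[M]$ of $\LGc$, the maps (\ref{J}) define a complete
dual pair $A^*(G)\leftarrow T^*M\to A^*(H)$. The unit bibundle gives the unit
dual pair, and for all composable $M$ and $N$ there is an isomorphism of dual
pairs
\begin{equation}\label{comp}
T^*M\otc_{A^*(H)}T^*N\cong T^*(M\otg_HN).
\end{equation}
The left side is also the orbit space $(T^*M\times_{A^*(H)}T^*N)/T^*H$.

{\rm(b)} The arrows $[M]$ for which $T^*M$ is regular form a subcategory of
$\LGc$ that contains all isomorphisms. On this subcategory, $G\mapsto A^*(G)$
and $[M]\mapsto[T^*M]$ define a functor to $\Po$.
\end{theorem}

\begin{proof}
(a) Apply Lemma \ref{cot} to $G\otg_GM=M=M\otg_HH$. This gives associative
products of $T^*G$ and $T^*H$ with $T^*M$. Units act trivially, by (\ref{cov})
applied to the curves $(\tau(m(\ep)),m(\ep))$ and $(m(\ep),\sigma(m(\ep)))$.
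Thus $T^*M$ is a $T^*G$-$T^*H$ bibundle with symplectic actions, and its base
maps $J_L,J_R$ form a complete dual pair. Its class depends only on $[M]$, by
cotangent lift, and for $M=G$ it is the unit. By Lemma \ref{cot} again, $q$
induces the isomorphism (\ref{comp}).

By associativity, the action $(\theta,\eta)\alpha=(\theta\alpha,\alpha\inv\eta)$
of $T^*H$ preserves the fibers of $q$. It is free. Indeed, if $\alpha$ fixes
$(\theta,\eta)$, then it is based at a unit, since $H$ acts freely on $N$.
Then $\theta\alpha=\theta$ means that $\la\alpha,\sigma_*v\ra=0$ for all $v$,
so that $\alpha$ is conormal to $H_0$. The orbits therefore have dimension
$\dim H_1$. So do the fibers of $q$, whose coordinates are $(y,p_z)$. The
orbits are thus open in these connected fibers, and coincide with them.

(b) Regular dual pairs are closed under $\otc$, so in view of (a) only the
claim about isomorphisms needs proof. An invertible bibundle $M$ is principal
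on both sides \cite{LQ}. It therefore has a linking groupoid
$L=G\sqcup M\sqcup M\inv\sqcup H$ (cf.\ \cite{SW}). This is a Lie groupoid over
$G_0\sqcup H_0$, in which $M$ is the set of arrows from $H_0$ to $G_0$. In the
Lie groupoid $T^*L$, the arrows from $A^*(H)$ to $A^*(G)$ form $T^*M$. Hence
$J_R:T^*M\to A^*(H)$ is a submersion on whose fibers $T^*G$ acts freely and
transitively, with smooth division. It is onto, because $\sigma$ is onto and
$J_R$ is fiberwise dual to the infinitesimal action of $H$, which is
injective. So $T^*M$ is regular.
\end{proof}

In particular, $A^*$ sends Morita equivalent objects of $\LGc$ to Morita
equivalent Poisson manifolds, as was first shown in \cite{LM}. Once again,
some restriction in (b) is unavoidable.

\begin{proposition}\label{noA}
No functor $\LGc\to\Po$ has object map $G\mapsto A^*(G)$.
\end{proposition}

\begin{proof}
A point is a left principal bibundle between the trivial group and $SU(2)$.
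In a regular dual pair $\mathrm{pt}\leftarrow S\to\mathfrak{su}(2)^*$, the
second map would be a principal bundle for the trivial group, hence a
diffeomorphism. This is impossible, since $S$ has even dimension.
\end{proof}

Nor can one simply drop regularity from the definition of $\Po$. The line with
zero bracket is $A^*$ of both the group $\R$ and the unit groupoid on $\R$.
The one-point bibundle for the former gives the dual pair
$\mathrm{pt}\leftarrow\mathrm{pt}\to\R$ with image $0$. For the latter, take
$N=\R$ with $\sigma=\id$ and $\tau$ any smooth function. The fiber product of
the two dual pairs is $\tau\inv(0)\times\R$, and $\tau\inv(0)$ may be a
Cantor set.

\end{document}
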